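\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ya}{\overline{y}}
\newcommand{\yb}{\underline{y}}

\begin{document}
\title{Full implementation in empirical equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which social objectives can be fully implemented in empirical equilibrium, the Nash equilibria that are limits of weakly payoff monotone behavior. Suppose that there are at least three agents, no two with the same preferences. A rule that always gives a majority something better than their worst outcome is implementable if it is \emph{top invariant}, a small remnant of Maskin invariance. Implementation is exact, the mechanism is finite, mixed equilibria are included, and no transfers are used. With strict preferences, top invariance is also necessary for large classes of rules. It reduces to unanimity when nobody ever receives her worst outcome. Plurality with runoff is implementable and the Borda rule is not. For the dissolution of a partnership we characterize the efficient and symmetric rules that are implementable. The unbiased rule is one of them. With two agents, a form of Maskin invariance returns if the mechanism must work for all risk attitudes.
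\end{abstract}

\section{Introduction}

This paper asks what a mechanism designer can achieve if she disregards only those Nash equilibria that are empirically implausible. We measure plausibility as \citet{VB-EE,VB-bias} do. Behavior is weakly payoff monotone if an agent uses one action more often than another only when it gives her a higher expected payoff. An empirical equilibrium is a Nash equilibrium that can be approached by such behavior. This is a mild refinement. In particular, it does not exclude weakly dominated actions, which persist in experiments.

\citet{VB-bias} compute the empirical equilibrium payoffs of two auctions for the dissolution of a partnership. They find that each auction favors one of the partners, in a way that the Nash equilibrium outcomes of no mechanism can replicate. They conclude that a designer who accounts for plausibility may not be bound by Maskin invariance. Their analysis does not tell us what she is bound by instead, or whether she can design an unbiased procedure. They also leave open what can be done without knowing the agents' risk attitudes.

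One could expect the room for maneuver to be small. The permissive theorems of implementation theory rely on agents never using a dominated action, or on their being rational after events that do not occur. Weak payoff monotonicity delivers neither. It is consistent with uniform randomization over all the choices that are irrelevant in equilibrium.

We show that the room is very large. Call the agents for whom the socially chosen outcome is not a worst outcome its \emph{supporters}. A rule is \emph{top invariant} if it keeps choosing an outcome when all its supporters come to regard it as best. Our main result is that, with three or more agents whose preferences differ, each top invariant rule whose choices are supported by a majority is implementable in empirical equilibrium (Theorem~\ref{T:main}). The mechanism is finite. It uses lotteries, but no money and no outcome that all agents dislike. Each of its empirical equilibria, pure or mixed, produces exactly the desired outcome. The designer needs only a bound on risk attitudes, provided that the agents' ordinal preferences differ, and she can allow for violations of payoff monotonicity of any given size.

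Top invariance is not an artifact of the construction (Theorem~\ref{T:nec}). With strict preferences, it characterizes implementability among the rules that give at most one agent her worst alternative. It does so too among majority-supported voting rules that are monotone in the usual sense of voting theory (Corollary~\ref{C:char}). Thus, for rules that give nobody her worst alternative, what replaces Maskin invariance is just unanimity.

We then turn to two agents (Theorem~\ref{T:two}). In the partnership problem, an efficient and symmetric rule is implementable if and only if it gives each partner a positive share of the surplus to be divided (Theorem~\ref{T:partner}). So the bias of the auctions can be removed completely. Finally, if a two-agent mechanism has to work for \emph{all} risk attitudes, a close relative of Maskin invariance is necessary again (Theorem~\ref{T:risk}).

Sec.~\ref{S:lit} reviews earlier work and Sec.~\ref{S:model} contains the definitions. Sec.~\ref{S:results} states the results and explains why they hold. Sec.~\ref{S:disc} describes their limits and Sec.~\ref{S:concl} concludes. The proofs are in the Appendix.

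\section{Related literature}\label{S:lit}

Maskin invariance, or monotonicity, is necessary for Nash implementation \citep{Maskin}. It can be avoided with subgame perfect equilibrium \citep{MR,AS}, undominated Nash equilibrium \citep{PS}, or trembling-hand perfect equilibrium \citep{Sj93}. The general theorems in these papers do not deliver finite mechanisms. \citet{Jackson} showed that bounding the mechanism and accounting for mixed strategies can change the conclusions of the theory; see also \citet{MezzRenou}.

The permissive general results that meet this critique weaken the objective or restrict the environment. \citet{AM92} obtain approximate implementation. \citet{AM94}, \citet{JPS}, and \citet{Sj94} obtain exact implementation when agents can be fined or deprived of private goods, and they rely on the deletion of weakly dominated strategies. \citet{CKSX} keep all Nash equilibria and show that, with lotteries and transfers, Maskin invariance characterizes exact implementation by finite mechanisms. We obtain exact implementation by finite mechanisms without invariance, without transfers, and without deleting dominated strategies.

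The closest work on noisy behavior is \citet{Tum}. He shows that quasimonotonicity, a variant of Maskin invariance also found in \citet{CS}, and a no-worst-alternative condition are necessary for a restricted form of implementation in limits of logit equilibria. These limits are empirical equilibria. Thus, neither condition is needed if one only asks that all limits produce the right outcome. \citet{VB-robust} study implementation in empirical equilibrium, which they now call approximate payoff-monotone equilibrium, across all common priors. That requirement confines the analysis to strategy-proof rules. We know of no earlier general result for complete information.

Our construction borrows several ideas. The device that we call a hearing adapts the mechanism of \citet{AM92}. The challenges are in the spirit of \citet{MR}. The individual penalties come from \citet{ADS}, whose condition of non-equivalent utilities we use. \citet{VB-robust} observe and use the fact that empirical equilibrium is sensitive to redundant messages. What we add is a way to make redundancy enforce arbitrarily many rounds of dominance off the equilibrium path, and a system of conditional pledges that makes implementation exact. Lemma~\ref{L:quasi} strengthens the theorem of \citet{Norde} that bimatrix games have quasi-strict equilibria; see \citet{HN} for recent work on that theorem.

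\section{Model}\label{S:model}

There is a set of agents $N:=\{1,\dots,n\}$, $n\geq2$, and a finite set of alternatives~$A$. Let $\Delta$ be the set of lotteries on $A$. There is a finite set of states $\Theta$, each of which is a profile of types $\theta=(\theta_i)_{i\in N}$. Let $\Theta_i$ be the set of types that agent $i$ may have. Each type $\tau$ comes with a non-empty compact set $V(\tau)$ of expected utility indices, each with minimum $0$ and maximum $1$ on $A$. We cover two cases at once.
\begin{itemize}
\item In the \emph{cardinal model}, a type is an expected utility preference on $\Delta$, and $V(\tau)$ contains only its normalized index.
\item In the \emph{ordinal model}, a type is a weak order on $A$, and $V(\tau)$ is any compact set of indices that represent it. Here the designer only has a bound on risk attitudes. For instance, she may know that each strict preference is worth at least $10^{-6}$.
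\end{itemize}
At state $\theta$, the agents' indices $u\in V(\theta):=\prod_iV(\theta_i)$ are common knowledge among them. The designer observes neither $\theta$ nor $u$. We write $x\succ_\tau x'$ if $u(x)>u(x')$ for each $u\in V(\tau)$. A lottery is \emph{best} for $\tau$ if its utility is~$1$, and \emph{worst} if it is~$0$. These two notions do not depend on the index in $V(\tau)$.

The domain $\Theta$ is \emph{diverse} if $\theta_i\neq\theta_j$ for each $\theta\in\Theta$ and each $i\neq j$. In the cardinal model with $|A|\geq3$ this holds generically, and it allows agents to rank the alternatives identically. In the ordinal model it is the normal situation when each agent cares only about her own assignment.

A social choice function (scf) is a map $f:\Theta\to\Delta$. It is \emph{deterministic} if its values are in $A$. In the ordinal model we consider only deterministic scfs. A \emph{mechanism} $(M,\varphi)$ consists of finite message spaces $M_i$ and an outcome function $\varphi:M\to\Delta$, where $M:=\prod_iM_i$. Given $u$, let $U_i(m_i|\sigma_{-i})$ be the expected utility of message $m_i$ against mixed strategies $\sigma_{-i}$.

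\begin{definition}[\citealp{VB-bias}]
Let $\kappa\in(0,1]$. A profile $\sigma$ is \emph{$\kappa$-weakly payoff monotone} if $U_i(m_i|\sigma_{-i})\geq U_i(m_i'|\sigma_{-i})$ implies $\sigma_i(m_i)\geq\kappa\sigma_i(m_i')$. A \emph{$\kappa$-empirical equilibrium} is a Nash equilibrium that is a limit of such profiles. We omit $\kappa$ when $\kappa=1$.
\end{definition}

Each finite game has an empirical equilibrium (see Sec.~\ref{A:nec}). The set of $\kappa$-empirical equilibria grows as $\kappa$ falls.

\begin{definition}
A mechanism \emph{implements $f$ in $\kappa$-empirical equilibrium} if for each $\theta\in\Theta$, each $u\in V(\theta)$, each $\kappa$-empirical equilibrium $\sigma$ of the game with indices~$u$, and each $m$ in the support of $\sigma$, $\varphi(m)=f(\theta)$. An scf is \emph{implementable} if some mechanism implements it in empirical equilibrium.
\end{definition}

\section{Results}\label{S:results}

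\subsection{Three or more agents}

Fix an scf $f$. The set of \emph{supporters} at $\theta$ is
\[S(\theta):=\{i\in N: f(\theta)\text{ is not worst for }\theta_i\}.\]

\begin{definition}
The scf $f$ is \emph{majority supported} if $|S(\theta)|>n/2$ for each $\theta$. It is \emph{top invariant at $\theta$} if $f(\theta')=f(\theta)$ for each state $\theta'$ at which $f(\theta)$ is best for all the agents in $S(\theta)$. It is \emph{top invariant} if this holds at each $\theta$.
\end{definition}

With strict preferences, Maskin invariance requires that an outcome remain chosen whenever it falls in nobody's ranking. Top invariance requires this only when the outcome rises to first place for everyone who did not rank it last.

\begin{theorem}\label{T:main}
Let $n\geq3$ and let $\Theta$ be diverse. If $f$ is majority supported and top invariant, then for each $\kappa\in(0,1]$ there is a mechanism that implements $f$ in $\kappa$-empirical equilibrium.
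\end{theorem}

In many allocation problems no outcome is ever best for a majority. Top invariance is then vacuous, and \emph{every} majority supported scf is implementable. In general, the condition cannot be dropped.

\begin{theorem}\label{T:nec}
Suppose that each type ranks the alternatives strictly. Let $f$ be deterministic and implementable. Then $f$ is top invariant at each state $\theta$ at which either (i) at most one agent ranks $f(\theta)$ last, or (ii) each agent ranks $f(\theta)$ first or last.
\end{theorem}

\begin{corollary}\label{C:char}
Let $n\geq3$, let $\Theta$ be diverse, let each type rank the alternatives strictly, and let $f$ be deterministic. In each of the following cases, $f$ is implementable if and only if it is top invariant.
\begin{enumerate}
\item At each state at most one agent ranks the chosen alternative last.
\item Each profile of rankings occurs at some state, and $f$ is majority supported and depends only on rankings. Moreover, raising the chosen alternative in some rankings, with all other comparisons fixed, does not change the choice.
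\end{enumerate}
In particular, if no agent ever ranks the chosen alternative last, $f$ is implementable if and only if each alternative in its range is chosen whenever all agents rank it first.
\end{corollary}

To see what this means for voting, take the cardinal model with $|A|\geq3$. Giving each agent her own utility scale for ranks produces a diverse domain that contains all profiles of rankings. Let $n$ be odd. Consider a rule that always chooses an alternative ranked first by a majority, if there is one, and never chooses one ranked last by a majority. It satisfies the hypotheses of Theorem~\ref{T:main}. Thus, plurality with runoff, instant runoff, the Copeland rule, and each selection from the top cycle are implementable, no matter how ties are broken.

Nash implementation cannot achieve this, even with lotteries. At the rankings $(abc,abc,bca,bca,cab)$, plurality with runoff chooses $a$. If the third and fourth agents switch to $cba$, it chooses $c$. But a Nash equilibrium with outcome $a$ survives this change, because neither of these two agents can have been able to affect the outcome.

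By contrast, the Borda rule is not implementable, whatever the utility scales. It chooses $a$ at $(abc,abc,abc,cba,cba)$ and $b$ at $(abc,abc,abc,bca,bca)$, which Theorem~\ref{T:nec} forbids. Note that on these five-agent profiles the rule satisfies the conditions of \citet{Sj93} for implementation in perfect equilibrium by an unrestricted mechanism. Plurality fails too. It may choose an alternative that a minority ranks first and a divided majority ranks last, and it abandons it when that majority unites.

\subsection{The intuition}

In our mechanism each agent \emph{pledges} for an outcome, with a certain strength, on the condition that some named majority does so too. If a group of full-strength pledges meets its own conditions, its outcome is chosen and nothing else matters. This is what makes implementation exact. Otherwise there is a \emph{hearing}, in which the agents testify about the state in many rounds. If a hearing occurs with positive probability, all testimony in it is truthful. Thus, the designer can make its result depend on the true state essentially as she pleases. She uses this freedom to make agents withdraw from wrong outcomes and commit to the right one, one small step at a time. This disposes of all equilibria, pure or mixed, in which a hearing occurs.

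The remaining danger is an agreement on a wrong outcome. By top invariance, some party to it would prefer something else. She can force a hearing that rewards her if the others testify truthfully. However, their testimony is irrelevant in equilibrium, so they may be choosing it at random.

Here weak payoff monotonicity does its work. If one message is at least as good as another and has $R$ times as many copies, it is used at least $R$ times as often. Iterating this observation, copies can force play to follow an entire sequence of dominance eliminations. The obstacle is that the designer does not know which messages to copy, because the truth at one state is a lie at another. So she asks for a separate testimony for each state, with copies that favor that state, and lets the challenger choose which testimony is read. At the true state, the challenger can always find witnesses who are almost surely truthful. False challenges need no such care, for they are answered truthfully as soon as they are made with positive probability.

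\subsection{Two agents and the dissolution of a partnership}

With two agents the designer cannot tell who is lying when reports conflict. We need a strict version of the familiar condition for this case \citep{DS}. An scf is \emph{strictly self-selective} if for each ordered pair of distinct states there is a lottery $z(\theta,\theta')$ such that
\[f(\theta)\succ_{\theta_2}z(\theta,\theta')\quad\text{and}\quad f(\theta')\succ_{\theta'_1}z(\theta,\theta').\]

\begin{theorem}\label{T:two}
Let $n=2$ and let $\Theta$ be diverse. If $f$ is Pareto efficient, top invariant, and strictly self-selective, then for each $\kappa\in(0,1]$ there is a mechanism that implements $f$ in $\kappa$-empirical equilibrium.
\end{theorem}

Consider now the problem of \citet{VB-bias}. Two risk-neutral partners have values $v_1,v_2$ in a common finite set of positive even integers. One partner receives the object and pays the other a price $p\in\{0,\dots,\overline p\}$, where $\overline p$ exceeds half of the largest value. Their payoffs are $v_i-p$ and $p$. No money is burned, in or out of equilibrium. Let $\pi_i(v_1,v_2)$ be agent $i$'s expected payoff under $f$. The scf is \emph{efficient} if $\pi_1+\pi_2=\max\{v_1,v_2\}$ at each state. It is \emph{symmetric} if $\pi_1(v,w)=\pi_2(w,v)$ for all values $v,w$.

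\begin{theorem}\label{T:partner}
In the partnership problem, an efficient and symmetric scf is implementable if and only if $\pi_1(v_1,v_2)>v_1/2$ and $\pi_2(v_1,v_2)>v_2/2$ whenever $v_1\neq v_2$.
\end{theorem}

Once each partner receives half of her value, there remains an equity surplus of $|v_1-v_2|/2$. The theorem says that the arbitrator can divide it in any proportion, which may depend on the values, as long as neither share is zero. In particular she can implement the unbiased rule, in which the partner with the higher value pays $(v_1+v_2)/4$ in expectation. She cannot implement the two extreme divisions, which are the ones predicted for the winner-bid and loser-bid auctions by deleting dominated bids.

\subsection{Risk attitudes}

Theorems~\ref{T:main} and~\ref{T:two} allow any compact set of indices for each weak order. With two agents, compactness is indispensable.

\begin{theorem}\label{T:risk}
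Let $n=2$, let types be weak orders, and let $f$ be deterministic. Suppose that there is a mechanism whose empirical equilibria all yield $f(\theta)$, for each $\theta$ and \emph{each} profile of indices that represent $\theta$. Then $f$ is quasimonotone. That is, $f(\theta')=f(\theta)$ whenever, for each agent, each alternative that is strictly worse than $f(\theta)$ at $\theta$ is strictly worse than $f(\theta)$ at $\theta'$.
\end{theorem}

In the partnership problem with three or more possible values, this excludes every deterministic rule that gives each partner at least half of her value. Indeed, at state $(v,v)$ the price must be $v/2$, and two such states must have the same winner. By quasimonotonicity, both allocations are chosen when that winner has the largest value and her partner has the smallest. This is impossible.

\section{Discussion}\label{S:disc}

Our mechanism is not a practical proposal. It is very large, it assumes complete information, and it relies on agents counting copies of a message as separate actions, as the definition of empirical equilibrium requires. Its role is to locate the limits of the theory. It does not rely on the exact form of payoff monotonicity, since $\kappa$ is arbitrary, although the number of copies grows as $\kappa$ falls.

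We have not characterized implementability in all environments. Theorem~\ref{T:nec} is silent about states at which several agents rank the chosen alternative last and some other agent ranks it in the middle. Theorem~\ref{T:main} does not cover agents with identical preferences, or rules that lack majority support. We also do not know whether Theorem~\ref{T:risk} extends to three or more agents. Its proof uses quasi-strict equilibria, which need not exist in that case.

\section{Conclusion}\label{S:concl}

Assuming only that better actions are not played much less often than worse ones removes almost all of the constraint that Maskin invariance places on a designer. Finite mechanisms and lotteries are enough to obtain this gain. What survives is top invariance and, with two agents, self-selection and the need for some bound on risk attitudes.

\section{Appendix}

Throughout, $c$ is the uniform lottery on $A$.

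\begin{lemma}\label{L:menu}
There are $d\in(0,1]$ and, for each type $\tau$, lotteries $\ya(\tau)$ and $\yb(\tau)$ with full support, such that for each type $\tau'\neq\tau$ and each $u\in V(\tau)$,
\[u(\ya(\tau))\geq u(\ya(\tau'))+d\quad\text{and}\quad u(\yb(\tau'))\geq u(\yb(\tau))+d.\]
\end{lemma}

\begin{proof}
By finiteness and compactness it is enough to obtain strict inequalities. It is also enough to construct $\ya$, for $\yb$ results from applying the construction to the reversed preferences.

In the cardinal model, let $\hat u_\tau$ be the index of $\tau$ rescaled to have sum zero and Euclidean norm one. Let $\ya(\tau):=c+\hat u_\tau/(2|A|)$. The inequality follows because $\hat u_\tau\cdot\hat u_{\tau'}<1$ when $\tau'\neq\tau$.

In the ordinal model, let $E$ be the number of unordered pairs of alternatives, and $I(\tau)<E$ the number of them on which $\tau$ is indifferent. Let $P(\tau)$ be the lottery that draws a pair uniformly and selects its better element for $\tau$, tossing a coin if there is a tie. Let $a(\tau)$ be a best alternative for $\tau$. For small $s>0$, let
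\[\ya(\tau):=(1-sE)P(\tau)+sI(\tau)\,a(\tau)+s(E-I(\tau))\,c.\]
If $\tau'$ does not preserve all the strict comparisons of $\tau$, then $u(P(\tau))-u(P(\tau'))$ is bounded away from zero and positive on $V(\tau)$, which suffices for small $s$. Otherwise $\tau'$ only breaks ties of $\tau$. Then $u(P(\tau'))=u(P(\tau))$, $u(a(\tau'))=1>u(c)$, and $I(\tau')<I(\tau)$, which suffices too.
\end{proof}

For a profile of types $\theta$ and a non-empty $G\subseteq N$, let $\yb_G(\theta)$ be the average of $\yb(\theta_k)$ over $k\in G$. If $\theta$ is a state of a diverse domain and $u\in V(\theta)$, then, omitting the argument $\theta$,
\begin{align}
u_i(\yb_G)&\geq u_i(\yb_{\{i\}}),\qquad u_i(\yb_N)\geq u_i(\yb_{\{i\}})+d/2,\label{E:pen1}\\
u_i(\yb_{G\setminus\{i\}})&\geq u_i(\yb_G)+d/n\qquad\text{if }i\in G\neq\{i\}.\label{E:pen2}
\end{align}

\subsection{Proof of Theorems~\ref{T:main} and~\ref{T:two}}

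We may assume that $|\Theta|\geq2$. Under the hypotheses of Theorem~\ref{T:two}, strict self-selection then gives $S(\theta)=N$. So in both theorems each $S(\theta)$ is a majority with at least two members.

If $n\geq3$, let $X(\theta):=\Delta$. If $n=2$, let
\[X(\theta):=\{x\in\Delta: x\succ_{\theta_1}z(\theta',\theta)\text{ and }x\succ_{\theta_2}z(\theta,\theta')\text{ for each }\theta'\neq\theta\}.\]
In both cases $X(\theta)$ is convex, is open in $\Delta$, and contains $f(\theta)$. The constants below are chosen in the order $\mu,\gamma,K,\nu,\varepsilon,L,\xi,R$.

\subsubsection*{Pledges}

Let $K\geq2$ be an integer, to be fixed below. A \emph{pledge} is either \emph{abstention} or a triple $(b,S,t)$, where $(b,S)=(f(\theta'),S(\theta'))$ for some $\theta'\in\Theta$ and $t\in\{1,\dots,K\}$. We say that this pledge is for $b$, names $S$, and has strength $t$. It is \emph{firm} if $t=K$.

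Let $\omega$ be a profile of pledges. A non-empty $G\subseteq N$ is \emph{closed} if all its members pledge for the same outcome and name subsets of $G$. A closed set contains a majority. Thus, any two closed sets meet, they are for the same outcome, and their intersection is closed. So if there is a closed set, there is a smallest one. We call its members the \emph{sponsors}. There are at least two of them. The profile is \emph{settled on $b$} if there are sponsors and all of them pledge firmly for $b$. If it is not settled on any outcome, it is \emph{contested}. We use three facts.
\begin{itemize}
\item[(F1)] Changing the strength of a pledge does not change the closed sets. If $i$ switches to abstention, the closed sets are the former ones that exclude~$i$.
\item[(F2)] If there are sponsors and $i$ is not one of them, no change in $i$'s pledge changes the sponsors.
\item[(F3)] If $\omega$ is settled on $b$ and $i$ is not a sponsor, it remains settled on $b$ after any change in $i$'s pledge.
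\end{itemize}
Fact (F1) is immediate and (F3) follows from (F2). For (F2), the old set of sponsors is still closed, so it contains the new one. The new one thus excludes $i$, so it was closed before the change. Hence the two coincide.

\subsubsection*{Targets}

For each state $\theta$ and each contested $\omega$ we define a lottery $g_\theta(\omega)$ that the hearing will approximately deliver. Fix $\theta$. Write $a:=f(\theta)$, $S^*:=S(\theta)$, and $T:=N\setminus S^*$. For this state, relabel the agents so that those in $T$ come first.

Let $b\in f(\Theta)\setminus\{a\}$. Agent $j$ is a \emph{challenger of $b$} if there is $w_{bj}\in X(\theta)$ such that $w_{bj}\succ_{\theta_j}b$. Fix one such lottery for each challenger. We claim that each set $S(\theta')$ with $f(\theta')=b$ contains a challenger of $b$. By top invariance, it contains an agent $j$ for whom $b$ is not best at $\theta$. If $n\geq3$, take as $w_{bj}$ a best alternative for her. If $n=2$ and some agent prefers $a$ to $b$, she is a challenger, with lottery $a$. If $n=2$ and nobody does, efficiency implies that both are indifferent between $a$ and~$b$. Then take as $w_{bj}$ a small move from $a$ toward a best alternative for $j$. This proves the claim. In particular, sponsors of $b$ always include a challenger of $b$.

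Next, there are lotteries $e_1,\dots,e_n\in X(\theta)$ such that
\begin{equation}\label{E:e}
e_{k'}\succ_{\theta_k}e_k\ \text{ whenever }k<k',\qquad a\succ_{\theta_k}e_k\ \text{ for each }k\in S^*.
\end{equation}
To see this, let $c_k:=c$ for $k\in T$. For $k\in S^*$, let $c_k$ be a lottery with full support such that $a\succ_{\theta_k}c_k$. Let $e_k:=(1-\rho_k)a+\rho_kc_k$. Choose the positive numbers
\[\rho_{|T|+1},\ \rho_{|T|+2},\ \dots,\ \rho_n,\ \rho_{|T|},\ \dots,\ \rho_1\]
in this order, the first small and each of the others sufficiently small relative to its predecessor. An agent $k\in S^*$ loses an amount of order $\rho_k$ from $e_k$ relative to $a$, and $\rho_{k'}$ is much smaller for $k'>k$. An agent $k\in T$ finds $a$ worst, so she gains an amount of order $\rho_{k'}$ from $e_{k'}$, and $\rho_{k'}$ is much larger than $\rho_k$ for $k'>k$. This gives \eqref{E:e}.

Let $\mu\in(0,1]$ be a lower bound for the utility differences in \eqref{E:e} and in the comparisons $w_{bj}\succ_{\theta_j}b$, over all states and all admissible indices. Let $H(\theta)$ be the convex hull of $a$ and the lotteries $w_{bj}$ and $e_k$. It is a compact subset of $X(\theta)$. Choose $\gamma\in(0,\mu/8]$ such that $(1-2\gamma)H(\theta)+2\gamma\Delta\subseteq X(\theta)$ for each $\theta$. Then choose $K$ and define $\nu$ by
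\[\frac1{K-1}\leq\frac{\gamma d}{n},\qquad \nu:=\frac{\gamma d}{4nK}.\]

The following notions are all relative to $\theta$.
\begin{itemize}
\item The \emph{depth} $D_i$ of $i$'s pledge is $K-t$ if it is for $a$ with strength $t$, is $K$ if she abstains, and is $K+t$ if it is for another outcome with strength~$t$. The \emph{laggards}, $\Lambda(\omega)$, are the agents with the largest depth.
\item A \emph{step} reduces a positive depth by one. A pledge for $b\neq a$ loses one unit of strength, or becomes abstention if its strength was~$1$. Abstention becomes $(a,S^*,1)$. A pledge for $a$ gains one unit of strength.
\item An agent in $T$ \emph{complies} if her pledge is not a firm pledge for $a$. An agent in $S^*$ \emph{complies} if she pledges firmly for $a$ and names a subset of $S^*$. If all of $S^*$ complies, the profile is settled on $a$. So at a contested $\omega$ there is a first agent who does not comply, denoted $k(\omega)$.
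\item If $\omega$ has sponsors for some $b\neq a$, let $\alpha(\omega)$ be their smallest strength divided by $K$, and let $w(\omega):=w_{bj}$, where $j$ is the first challenger of $b$ among them. Otherwise, let $\alpha(\omega):=0$ and $w(\omega):=a$.
\item Let $\beta(\omega):=\min\{1,t^*/(K-1)\}$, where $t^*$ is the largest strength of a pledge for $a$, and $t^*:=0$ if there is none.
\end{itemize}
For contested $\omega$, define
\begin{align*}
h(\omega)&:=\alpha(\omega)w(\omega)+(1-\alpha(\omega))\bigl[\beta(\omega)e_{k(\omega)}+(1-\beta(\omega))a\bigr],\\
q(\omega)&:=\frac1n\sum_{k\in N}\Bigl[\frac{D_k}{2K}\,\yb(\theta_k)+\Bigl(1-\frac{D_k}{2K}\Bigr)\yb_N(\theta)\Bigr],\\
g_\theta(\omega)&:=(1-2\gamma)h(\omega)+\gamma\,\yb_{\Lambda(\omega)}(\theta)+\gamma\,q(\omega).
\end{align*}
By the choice of $\gamma$, $g_\theta(\omega)\in X(\theta)$.

\begin{lemma}\label{L:target}
Let $u\in V(\theta)$.
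\begin{enumerate}
\item Let $\omega$ be settled on $b\neq a$, let $j$ be the first challenger of $b$ among the sponsors, and let $\omega'$ result from a step by $j$. Then $\omega'$ is contested, $j$ is its only sponsor whose pledge is not firm, and $u_j(g_\theta(\omega'))\geq u_j(b)+\mu/2$.
\item Let $\omega$ be contested, let $i$ be a laggard with $D_i\geq2$, and let $\omega'$ result from a step by $i$. Then $\omega'$ is contested and $u_i(g_\theta(\omega'))\geq u_i(g_\theta(\omega))+\nu$.
\item Let $\omega$ be contested with all depths at most $1$. Let $\omega'$ result from a switch by $k:=k(\omega)$ to a complying pledge of depth at most $1$. Then either $\omega'$ is contested and $u_k(g_\theta(\omega'))\geq u_k(g_\theta(\omega))+\mu/2$, or $\omega'$ is settled on $a$ and $u_k(a)\geq u_k(g_\theta(\omega))+\mu/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By (F1) the sponsors do not change, so $\alpha(\omega')=1-1/K\geq1-\gamma$. Thus, $g_\theta(\omega')$ places weight at least $1-3\gamma$ on $w_{bj}$, and $\mu-3\gamma\geq\mu/2$.

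2. After the step, $i$'s pledge is not firm. If $\omega'$ were settled, $i$ would not be a sponsor, and $\omega$ would be settled by (F3). So $\omega'$ is contested. Since $i$ does not pledge firmly for $a$ before or after the step, $k(\omega')=k(\omega)$.

We claim that $h$ changes only if $\Lambda(\omega)\neq\{i\}$, and that $u_i(h)$ changes by at most $1/(K-1)$. Suppose first that $D_i>K$. Then $\beta$ does not change. If $i$ is not a sponsor, $\alpha$ and $w$ do not change, by (F1) and (F2). If she is a sponsor with strength at least $2$, $w$ does not change and $\alpha$ falls by at most $1/K$. If she is a sponsor with strength $1$, $\alpha$ falls from $1/K$ to $0$. In either case $\alpha$ falls only if her strength was the smallest among the sponsors. Since she is a laggard, all sponsors are then laggards, and there are at least two. Suppose now that $D_i\leq K$. Then nobody pledges for an outcome other than $a$, so $\alpha=0$ before and after. Moreover, $\beta$ rises by at most $1/(K-1)$, and only if no agent had a smaller depth than $i$. In that case all agents are laggards. This proves the claim.

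If $\Lambda(\omega)=\{i\}$, then $h$ does not change and, by \eqref{E:pen1}, the second term of $g_\theta$ does not become worse for $i$. Otherwise, $\Lambda(\omega')=\Lambda(\omega)\setminus\{i\}$. By \eqref{E:pen2}, that term then gains $\gamma d/n\geq1/(K-1)$, which covers any loss in $h$. In both cases, by \eqref{E:pen1}, the third term gains at least $\nu$.

3. At both profiles all pledges are for $a$, so $\alpha=0$ and $\beta=1$. Thus, $h(\omega)=e_k$. If $\omega'$ is contested, $h(\omega')=e_{k'}$ for some $k'>k$. If $\omega'$ is settled, it is settled on~$a$, and $k$ is a sponsor by (F3). Her new pledge is then firm and complying, so $k\in S^*$. In both cases \eqref{E:e} gives a gain of at least $\mu-4\gamma\geq\mu/2$.
\end{proof}

\subsubsection*{Hearings}

Let $\varepsilon:=\nu/8$. Note that $\varepsilon\leq d/(4n)$ and $4\varepsilon<\nu<\mu/2$. Choose an integer $L$ with $1/L\leq\varepsilon^2d/n$, and let $\xi:=\varepsilon^2d/(2nL)$.

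A \emph{testimony} of agent $i$ is a list $x_i=(x_i^0,x_i^1,\dots,x_i^L)\in\Theta_i\times\Theta^L$. Its \emph{rank at $\theta$} is the number of consecutive entries, starting from $x_i^0$, that agree with $(\theta_i,\theta,\dots,\theta)$. It is \emph{truthful at $\theta$} if its rank is $L+1$. If its rank is $r\leq L$, its \emph{correction} replaces $x_i^r$ by the truth and leaves the other entries unchanged. The correction has rank at least $r+1$.

Given a profile of testimonies $x$, let $x^l:=(x^l_k)_{k\in N}$. Agent $k$ \emph{dissents} in round $l\geq1$ if $x_k^l\neq x^0$. Let $F(x)$ be the set of agents who dissent in the first round in which someone does, and $F(x):=N$ if nobody ever does. Let $y_{kl}(x):=\yb(x_k^0)$ if $k$ dissents in round $l$, and $y_{kl}(x):=\yb_N(x^0)$ otherwise.

For contested $\omega$, define $\zeta_\omega:\Theta^n\to\Delta$ as follows. If $n\geq3$, its value is $g_\theta(\omega)$ when at least $n-1$ agents report $\theta$, and $c$ when there is no such $\theta$. If $n=2$, $\zeta_\omega(\theta,\theta):=g_\theta(\omega)$, and $\zeta_\omega(\theta,\theta'):=z(\theta,\theta')$ for $\theta\neq\theta'$. Since $g_\theta(\omega)\in X(\theta)$, at state $\theta$ it is optimal to report $\theta$ in $\zeta_\omega$ when all the others do. The result of the hearing is
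\[\psi_\omega(x):=\frac{1-\varepsilon-2\varepsilon^2}{L}\sum_{l=1}^L\zeta_\omega(x^l)+\frac{\varepsilon}{n}\sum_{k\in N}\ya(x_k^0)+\varepsilon^2\,\yb_{F(x)}(x^0)+\frac{\varepsilon^2}{nL}\sum_{k\in N}\sum_{l=1}^Ly_{kl}(x).\]
This lottery always has full support. If all testimonies are truthful at $\theta$, then
\begin{equation}\label{E:close}
|u_i(\psi_\omega(x))-u_i(g_\theta(\omega))|\leq2\varepsilon\quad\text{for each }i\text{ and each }u\in V(\theta).
\end{equation}

\begin{lemma}\label{L:hearing}
Let $u\in V(\theta)$ and let $\omega$ be contested. Suppose that, at $\theta$, $x_i$ has rank $r\leq L$ and all other testimonies have rank at least $r$. Then correcting $x_i$ raises $u_i(\psi_\omega(x))$ by at least $\xi$.
\end{lemma}

\begin{proof}
Let $r=0$. The first term of $\psi_\omega$ does not change, the second gains at least $\varepsilon d/n$, and the last two lose at most $2\varepsilon^2$. The net gain is at least $\varepsilon d/(2n)\geq\xi$.

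Let $r\geq1$. Then $x^0=\theta$, nobody dissents before round $r$, and $i\in F(x)$. The second term does not change. By \eqref{E:pen1}, the last term gains at least $\xi$. If $F(x)=\{i\}$, the others report $\theta$ in round $r$, so the first term does not become worse for $i$. By \eqref{E:pen1}, neither does the third. If $F(x)\neq\{i\}$, the correction turns $F(x)$ into $F(x)\setminus\{i\}$. By \eqref{E:pen2}, the third term gains at least $\varepsilon^2d/n$, while the first loses at most $1/L$.
\end{proof}

\subsubsection*{The mechanism}

Let $J$ be the largest number of testimonies available to an agent. Choose an integer $R$ such that $\chi:=J/(\kappa R)\leq\xi/(2n)$. A message of agent $i$ consists of
\begin{itemize}
\item a pledge $\omega_i$ and a \emph{hint} in $\Theta$, which together we call her \emph{position};
\item for each $\theta'\in\Theta$, a \emph{file}, which contains a testimony $x_i(\theta')$ and a label in $\{1,\dots,R^r\}$, where $r$ is the rank of $x_i(\theta')$ at $\theta'$.
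\end{itemize}
Labels never affect the outcome. If $\omega$ is settled on $b$, then $\varphi(m):=b$. If $\omega$ is contested,
\[\varphi(m):=\sum_{\theta'\in\Theta}\lambda(\theta')\,\psi_\omega(x(\theta')).\]
Here $\lambda$ is the uniform distribution on $\Theta$, with one exception. If there are sponsors and exactly one of them has a pledge that is not firm, $\lambda$ places weight $1-\varepsilon$ on her hint and spreads the rest uniformly. In all cases $\lambda$ has full support and depends only on positions.

\subsubsection*{Equilibria}

Fix $\theta$, $u\in V(\theta)$, and a $\kappa$-empirical equilibrium $\sigma$. Ranks, truthfulness, depths, and the order of the agents now refer to $\theta$, and $a=f(\theta)$. A message or profile is \emph{played} if it has positive probability under $\sigma$. We show that each played profile is settled on $a$.

\medskip\noindent\textbf{Step 1}: \emph{In each played contested profile, all testimonies in all files are truthful.}

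Suppose that this fails for file $\theta'$. Among the testimonies that occur in this file in played contested profiles, take one of minimal rank. Let it belong to message $m_i$. Correcting it has no effect when the profile is settled. By Lemma~\ref{L:hearing}, it is strictly profitable at each played contested profile that contains $m_i$, and there is at least one. This contradicts that $\sigma$ is a Nash equilibrium.

\medskip\noindent\textbf{Step 2}: \emph{Conditional on each position that she plays, an agent's testimony in file $\theta$ is truthful with probability at least $1-\chi$.}

This property is preserved in limits, so it is enough to prove it for a $\kappa$-weakly payoff monotone profile $\sigma'$. We show by induction on $r\leq L$ that, for each agent and each position with positive probability, each testimony of rank $r$ appears in file $\theta$ with conditional probability at most $1/(\kappa R)$.

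Suppose that this holds for ranks below $r$. Let $m_i$ contain in file $\theta$ a testimony $x_i$ of rank $r$. Let $m_i'$ differ from $m_i$ only in that this file contains the correction $x_i'$, with any label. Condition on the other agents' positions. If the pledges are settled, $m_i$ and $m_i'$ give the same outcome. Suppose that they are contested. By the induction hypothesis, the probability that another agent's testimony in file $\theta$ has rank below $r$ is at most $n\chi\leq\xi/2$. By Lemma~\ref{L:hearing}, the expected gain from $m_i'$ is at least
\[\lambda(\theta)\bigl[(1-\xi/2)\xi-\xi/2\bigr]\geq0.\]
Thus, $U_i(m_i'|\sigma'_{-i})\geq U_i(m_i|\sigma'_{-i})$, and so $\sigma_i'(m_i')\geq\kappa\sigma_i'(m_i)$. This holds for each of the $R^r$ labels of $x_i$ and each of the at least $R^{r+1}$ labels of $x_i'$. Sum over labels and over the contents of the other files. Conditional on $i$'s position, $x_i'$ is then at least $\kappa R$ times as likely as $x_i$. This completes the induction.

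\medskip\noindent\textbf{Step 3}: \emph{No played profile is settled on an outcome other than $a$.}

Suppose otherwise. Each such profile has a first challenger among its sponsors. Choose a profile for which this agent, $j$, comes earliest. Her message $m_j$ in that profile contains a firm pledge for some $b\neq a$. Let $m_j'$ be a message in which she takes a step from this pledge, hints $\theta$, and testifies truthfully in all files. We compare $m_j'$ with $m_j$, conditional on each played profile of the others' positions.

If the profile with $m_j$ is settled and $j$ is not a sponsor, nothing changes, by (F3). If it is contested, all testimonies are truthful by Step 1, and $j$ is a laggard because her depth is $2K$. By Lemma~\ref{L:target}.2 and \eqref{E:close}, she gains at least $\nu-4\varepsilon>0$.

Finally, suppose that it is settled and $j$ is a sponsor. This case has positive probability. The profile is settled on $b$, and by the choice of $j$ she is the first challenger among its sponsors. By Lemma~\ref{L:target}.1, $m_j'$ leads to a contested $\omega'$ at which $\lambda(\theta)\geq1-\varepsilon$. By Step 2, all testimonies in file $\theta$ are truthful with probability at least $1-n\chi\geq1-\varepsilon$. By \eqref{E:close}, $j$ expects at least
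\[u_j(g_\theta(\omega'))-4\varepsilon\geq u_j(b)+\mu/2-4\varepsilon>u_j(b).\]
So $m_j'$ is strictly better than $m_j$, a contradiction.

\medskip\noindent\textbf{Step 4}: \emph{No played profile is contested.}

Suppose that $m^\circ$ is played and contested. By (F3), for each agent $i$ and each message $m_i$,
\begin{equation}\label{E:piv}
(m_i,m^\circ_{-i})\text{ is contested, or it is settled and $i$ is a sponsor.}
\end{equation}
The deviations below change only a pledge. Thus, by Step 1, when the original profile is played and contested, \eqref{E:close} applies before and after the deviation. Let $D$ be the largest depth of a pledge in a played message.

\emph{Case 1}: $D\geq2$. Let $m_i$ be a played message of depth $D$, and let $i$ take a step. Since $m_i$ does not pledge firmly for $a$, Step 3 implies that $i$ is not a sponsor in any played settled profile that contains $m_i$. The step has no effect at these profiles. At each played contested profile that contains $m_i$ she is a laggard, and she gains at least $\nu-4\varepsilon>0$ by Lemma~\ref{L:target}.2. By \eqref{E:piv}, $(m_i,m^\circ_{-i})$ is one of these profiles. This is a contradiction.

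\emph{Case 2}: $D\leq1$. Someone fails to comply at $m^\circ$. Let $k$ be the first agent who has a played message $m_k$ that does not comply. If $k\in T$, let her reduce the strength of this pledge from $K$ to $K-1$. If $k\in S^*$, let her switch to $(a,S^*,K)$. Consider a played profile that contains $m_k$, with pledges $\omega$.

If $\omega$ is contested, then $k=k(\omega)$, and by Lemma~\ref{L:target}.3 she gains at least $\mu/2-4\varepsilon>0$. If $\omega$ is settled and $k$ is not a sponsor, nothing changes. Suppose that $\omega$ is settled, necessarily on $a$, and $k$ is a sponsor. Then $k\in T$. For otherwise all agents in $T$ would comply, so the sponsors would all be in $S^*$. Then $k$ would be pledging firmly for $a$ and naming a subset of $S^*$, i.e., complying. Since $k\in T$, by (F1) her deviation makes the profile contested. It replaces $a$, which is worst for her, by a lottery with full support, so she gains.

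Thus, the deviation never hurts $k$, and by \eqref{E:piv} it strictly helps her against $m^\circ_{-k}$. This is a contradiction.

\medskip
By Steps 3 and 4, $\varphi(m)=f(\theta)$ for each played $m$. \qed

\subsection{Proofs of the remaining results}\label{A:nec}

We use games with logarithmic control costs \citep{vD}. Fix a finite game and $\delta>0$. Let each agent maximize her expected utility plus $\delta\sum_{m_i}\log\sigma_i(m_i)$. The maximizer is unique, interior, and continuous in $\sigma_{-i}$. By Brouwer's theorem there is an equilibrium $\sigma^\delta$. Its first order conditions are
\begin{equation}\label{E:foc}
U_i(m_i|\sigma^\delta_{-i})=\eta_i^\delta-\frac{\delta}{\sigma_i^\delta(m_i)},\qquad \eta_i^\delta=U_i(\sigma^\delta)+|M_i|\,\delta,
\end{equation}
where $U_i(\sigma^\delta)$ is $i$'s expected utility at $\sigma^\delta$. Thus, $\sigma^\delta$ orders each agent's probabilities exactly as it orders her payoffs. Each limit point $\sigma^*$ as $\delta\to0$ is a Nash equilibrium, and hence an empirical equilibrium. Below, limits and bounds are taken along a sequence $\delta\to0$ for which $\sigma^\delta\to\sigma^*$, passing to subsequences when needed.

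\begin{proof}[\textbf{Proof of Theorem~\ref{T:nec}}]
Let $(M,\varphi)$ implement $f$ and let $\theta$ satisfy (i) or (ii). Write $a:=f(\theta)$, $S:=S(\theta)$, and $T:=N\setminus S$. We claim that $S$ can force $a$. That is, there is $m_S$ such that $\varphi(m_S,m_T)=a$ for each $m_T$.

In case (i), take $m_S$ in the support of an empirical equilibrium at $\theta$. If $T$ has a member, she receives her worst alternative and has no profitable deviation, so all her messages yield $a$ against $m_S$.

In case (ii), fix $u\in V(\theta)$ and shift the indices so that $u_i(a)=0$. Call $m$ \emph{bad} if $\varphi(m)\neq a$. We may assume that there is a bad profile. Each agent's payoff has the same sign at all bad profiles, and its absolute value there is at least some $s>0$. Let $W$ be the probability of a bad profile under $\sigma^\delta$. Since $\sigma^*$ is an empirical equilibrium, $W\to0$. Let $m^*$ be a most likely bad profile, which we may take to be independent of $\delta$. Its probability is between $W/|M|$ and $W$. So $\sigma_j^\delta(m_j^*)\to0$ for some $j$. By \eqref{E:foc} and the constant sign of $j$'s payoffs,
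\[\frac{sW}{|M|}\leq\sigma_j^\delta(m_j^*)\,\bigl|U_j(m_j^*|\sigma^\delta_{-j})\bigr|\leq\delta+\sigma_j^\delta(m_j^*)\,(W+|M_j|\delta).\]
Thus, $W=O(\delta)$. For $i\in T$ all payoffs are non-negative, so \eqref{E:foc} gives $\delta/\sigma_i^\delta(m_i)\leq\eta_i^\delta=O(\delta)$ for each $m_i$. Hence each agent in $T$ has full support at $\sigma^*$. Since $\sigma^*$ yields $a$, any $m_S$ in its support forces $a$. This proves the claim.

Now let all agents in $S$ rank $a$ first at $\theta'$. Take a maximal non-empty product set $\prod_{k\in S}Y_k$ of message profiles that force $a$. Let each $k\in S$ randomize uniformly on $Y_k$ and each $i\in T$ uniformly on $M_i$. All messages of $i\in T$ yield $a$. For $k\in S$, the messages in $Y_k$ yield $a$. By maximality, each of her other messages yields a different alternative with positive probability, so it is strictly worse. This profile is a weakly payoff monotone Nash equilibrium at $\theta'$, and hence an empirical equilibrium. Thus, $f(\theta')=a$.
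\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{C:char}}]
In both cases $f$ is majority supported, so sufficiency follows from Theorem~\ref{T:main}. Necessity in case 1 is Theorem~\ref{T:nec}(i). In case 2, given $\theta$, let $\theta^\circ$ be a state in which $f(\theta)$ is raised to first place for the agents in $S(\theta)$ and the rankings are otherwise unchanged. Then $f(\theta^\circ)=f(\theta)$ and $S(\theta^\circ)=S(\theta)$. By Theorem~\ref{T:nec}(ii), $f$ is top invariant at $\theta^\circ$, and hence at $\theta$. The last statement is case 1 with $S(\theta)=N$ for each $\theta$.
\end{proof}

A Nash equilibrium is \emph{quasi-strict} if each pure best response has positive probability. We use the bound of \citet{Hoffman}: if a finite system of linear inequalities has a solution, the distance from any point to the set of solutions is at most a constant times the largest violation of an inequality at that point.

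\begin{lemma}\label{L:quasi}
Each finite two-agent game has a quasi-strict empirical equilibrium.
\end{lemma}

\begin{proof}
We may assume that the order of each agent's probabilities under $\sigma^\delta$, including ties, does not depend on $\delta$. Let $Y_1$ be the set of agent 1's best responses to $\sigma_2^*$, and let $Y_2$ be the support of $\sigma_2^*$. Note that $\eta_i^\delta$ converges to $i$'s equilibrium payoff. By \eqref{E:foc}:
\begin{itemize}
\item $\sigma_1^\delta(m_1)/\delta$ tends to infinity for $m_1\in Y_1$ and is bounded for $m_1\notin Y_1$;
\item $(\eta_2^\delta-U_2(m_2|\sigma_1^\delta))/\delta$ is bounded for $m_2\in Y_2$ and tends to infinity for $m_2\notin Y_2$.
\end{itemize}
Let $Q$ be the polytope of strategies $x$ of agent 1 that satisfy four conditions: $x$ vanishes outside $Y_1$; $U_2(\cdot|x)$ is constant on $Y_2$; $x(m_1)\geq x(m_1')$ whenever $\sigma_1^\delta(m_1)\geq\sigma_1^\delta(m_1')$; and $U_2(m_2|x)\geq U_2(m_2'|x)$ whenever $\sigma_2^\delta(m_2)\geq\sigma_2^\delta(m_2')$. This polytope does not depend on $\delta$ and contains $\sigma_1^*$. The strategy $\sigma_1^\delta$ violates its constraints by $O(\delta)$. By Hoffman's bound, there is $x^\delta\in Q$ at distance $O(\delta)$ from $\sigma_1^\delta$. For small $\delta$, the two estimates above imply that $x^\delta$ has support $Y_1$ and that $Y_2$ is the set of best responses to it. Fix such a $\delta$. Then $\hat\sigma:=(x^\delta,\sigma_2^*)$ is a quasi-strict Nash equilibrium.

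Each weak inequality between two of an agent's probabilities, or between two of her payoffs, that holds at $\sigma^\delta$ also holds at $\hat\sigma$. For agent 1's probabilities and agent 2's payoffs this follows from the definition of $Q$. For the other two it follows by taking limits. Payoffs are linear in the opponent's strategy. Thus, for $t\in(0,1]$, the profile $(1-t)\hat\sigma+t\sigma^\delta$ orders probabilities and payoffs exactly as $\sigma^\delta$ does, and so it is weakly payoff monotone. Let $t\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:partner}}]
\emph{Necessity.} Let $v\neq w$, $\theta:=(v,w)$, and $\theta':=(w,v)$. Let $\sigma$ and $\sigma'$ be quasi-strict empirical equilibria at $\theta$ and $\theta'$. Let $z$ be the lottery that results from $(\sigma_1,\sigma_2')$. With value $w$, agent 2 obtains at most $\pi_2(\theta)$ from $z$, because $\sigma$ is an equilibrium at $\theta$. With value $w$, agent 1 obtains at most $\pi_1(\theta')$ from $z$, because $\sigma'$ is an equilibrium at $\theta'$. These two payoffs from $z$ add up to $w$. By symmetry, $\pi_2(\theta)=\pi_1(\theta')\geq w/2$.

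If equality holds, $\sigma_2'$ is a best response to $\sigma_1$ at $\theta$. By quasi-strictness its support is contained in that of $\sigma_2$, so $z=f(\theta)$. In the same way, $z=f(\theta')$. This is impossible, for efficiency assigns the object to different agents at these states.

\emph{Sufficiency.} We verify the hypotheses of Theorem~\ref{T:two}. The domain is diverse because the partners rank prices in opposite ways. The scf maximizes total payoff, so it is Pareto efficient. The partners' best payoffs add up to at least $\max\{v_1,v_2\}+\overline p$, so no lottery is best for both, and top invariance is vacuous.

It remains to find $z(\theta,\theta')$ for $\theta\neq\theta'$. Let $v$ be agent 1's value at $\theta'$ and $w$ agent 2's value at $\theta$. By hypothesis, symmetry, and efficiency, $\pi_1(\theta')\geq v/2$ and $\pi_2(\theta)\geq w/2$. For all $(s,t)$ near zero there is a lottery in which agent 1 receives the object with probability $1/2+s$ and has expected net transfer $t$. With values $v$ and $w$, it gives the agents
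\[v/2+sv+t\qquad\text{and}\qquad w/2-sw-t.\]
If $v\neq w$, choose $s$ with $sv<sw$ and $t$ with $-sw<t<-sv$. Both payoffs are then below half of the value, as required. If $v=w$, the partners' values differ at $\theta$ or at $\theta'$, because $\theta\neq\theta'$. So one of the inequalities $\pi_1(\theta')\geq v/2$ and $\pi_2(\theta)\geq w/2$ is strict. Choose $s=0$ and a small transfer $t$ in favor of the agent for whom it is strict.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:risk}}]
Let $\theta$ and $\theta'$ be as in the statement, and let $a:=f(\theta)$. Fix indices for $\theta$ and take a quasi-strict empirical equilibrium, with supports $Y_1$ and $Y_2$. The outcome is $a$ throughout $Y_1\times Y_2$. Each $m_i\notin Y_i$ gives a payoff strictly below that of $a$. So, against some message in $Y_{-i}$, it yields with positive probability an alternative that is strictly worse than $a$ at $\theta$, and hence at $\theta'$.

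Represent $\theta'$ by indices for which each alternative that is strictly worse than $a$ is at least $1$ below it, and no alternative is more than $s>0$ above it. For small $s$, each $m_i\notin Y_i$ is strictly worse than $a$ against the uniform distribution on $Y_{-i}$. Thus, uniform randomization on $Y_1$ and $Y_2$ is a weakly payoff monotone Nash equilibrium for these indices. It is an empirical equilibrium with outcome $a$, so $f(\theta')=a$.
\end{proof}

\end{document}
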